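\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\biCat}{\operatorname{biCat}}
\newcommand{\Clus}{\operatorname{\mathbf{Clus}}}
\newcommand{\bClus}{\operatorname{\mathbf{biClus}}}
\newcommand{\Camb}{\operatorname{\mathbf{Camb}}}
\newcommand{\bCamb}{\operatorname{\mathbf{biCamb}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pidown}{\pi_\downarrow}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of the Coxeter-biCatalan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

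\begin{document}

\begin{abstract}
Barnard and Reading showed that several families of ``twin'' Coxeter-Catalan objects attached to a finite Coxeter group are equinumerous.
We give a short proof of their theorem and of its Narayana refinement.
Splitting a vector into its positive and negative parts identifies all cones of the bicluster fan, and what remains is an application of the binomial theorem.
The argument also shows, uniformly, that the bipartite biCambrian fan is simplicial.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro sec}
This paper gives a new proof of the founding theorem of Coxeter-biCatalan combinatorics, due to Barnard and Reading \cite{BR}.
Fix a finite Coxeter group $W$ with simple generators $S$ and a bipartite Coxeter element~$c$.
The theorem compares eleven families of objects, whose definitions are recalled in Section~\ref{defs sec}.

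Five of the families come from sortable elements:
\begin{itemize}
\item maximal cones of the biCambrian fan;
\item pairs of twin $(c,c^{-1})$-sortable elements;
\item classes of the biCambrian congruence;
\item elements of the biCambrian lattice;
\item $c$-bisortable elements.
\end{itemize}

Four come from clusters and noncrossing partitions:
\begin{itemize}
\item maximal cones of the bicluster fan;
\item pairs of twin clusters;
\item pairs of twin $c$-noncrossing partitions;
\item pairs of twin $(c,c^{-1})$-noncrossing partitions.
\end{itemize}

The last two are defined when $W$ has a root poset, meaning that $W$ is crystallographic or, more generally, has no factor of type $H_4$:
\begin{itemize}
\item antichains in the doubled root poset;
\item pairs of twin nonnesting partitions.
\end{itemize}

We prove the following two results, which are \cite[Theorems~1.1 and~1.3]{BR}.

\begin{theorem}\label{main thm}
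For every finite Coxeter group $W$, the first nine families have the same cardinality.
If $W$ has a root poset, then so do all eleven.
\end{theorem}

\begin{theorem}\label{finer thm}
If $W$ has a root poset, then for each $k$ there are as many $c$-bisortable elements with $k$ descents as there are antichains of size $k$ in the doubled root poset.
\end{theorem}

The substance of these theorems is the link between the last two families and the first nine.
Barnard and Reading make this link by analyzing the canonical join representations of bisortable elements, through a long sequence of lemmas on the weak order \cite[Sections~4.3--4.5]{BR}.
Clusters enter their proof only as a corollary.
We do the counting with clusters instead, and that analysis is no longer needed.
The point is that the cluster fan subdivides only the positive part of a vector, while its antipodal image subdivides only the negative part.
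The two subdivisions therefore do not interact, and their common refinement can be written down at once (Proposition~\ref{key prop}).

The same proof gives a third theorem.
Write $\Cat(W;q)$ for the $h$-polynomial of the cluster fan of $W$, whose coefficients are the $W$-Narayana numbers.

\begin{theorem}\label{formula thm}
For every finite Coxeter group $W$, the bipartite biCambrian fan is simplicial.
Its $h$-polynomial is the descent generating function of the $c$-bisortable elements, and equals
\begin{equation}\label{main formula}
\sum(-1-q)^{|S|-|I|-|J|}\Cat(W_I;q)\Cat(W_J;q),
\end{equation}
summed over ordered pairs $(I,J)$ of disjoint subsets of $S$.
\end{theorem}

Simpliciality is \cite[Conjecture~2.11]{BR}.
It was proved there in types A and~B and checked by computer up to rank~$6$.
Demonet, Iyama, Reading, Reiten and Thomas \cite[Corollary~7.11]{DIRRT} settled the simply-laced types using preprojective algebras.
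The argument given here covers all types at once.

Apart from \cite{BR}, the closest earlier work is Aoki's sign decomposition \cite{Aoki} of torsion classes over algebras with radical square zero.
Adachi and Aoki \cite{AA} used it to count two-term tilting complexes, and observed that in types A, D and E they obtained the biCatalan numbers.
Proposition~\ref{key prop} can be viewed as an elementary counterpart of that decomposition (see Remark~\ref{positive rem}).
Splitting a vector by sign goes back to the treatment of cluster expansions by Fomin and Zelevinsky \cite[Section~3]{FZ}.
Our count of antichains rearranges the one in \cite[Section~4.2]{BR}, and the inclusion-exclusion over supports is in the manner of Athanasiadis and Tzanaki~\cite{AT}.

We use no result of \cite{BR}.
What we quote is older and concerns the ordinary, undoubled theory.
The only enumerative input linking antichains to fans is the classical theorem that the Narayana numbers count antichains in the root poset by size.
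The proof in \cite{BR} rests on the same theorem, and like that proof, ours does not produce an explicit bijection from antichains to bisortable elements.

Section~\ref{defs sec} gives the definitions, states the quoted results, and makes the routine identifications among the families.
Section~\ref{cones sec} describes the cones of the bicluster fan.
Section~\ref{count sec} counts those cones and the antichains, and proves the three theorems.

\section{BiCatalan objects}\label{defs sec}
Let $W$ act on the span $V$ of its simple roots $\Delta=\{\alpha_s:s\in S\}$, and put $n=|S|$.
The \newword{support} of a vector $x=\sum x_s\alpha_s$ is $\supp x=\{s:x_s\neq0\}$, and the support of a set of vectors is the union of their supports.
For $J\subseteq S$, put $\Delta_J=\{\alpha_s:s\in J\}$.
The roots with support contained in $J$ form a root system for the standard parabolic subgroup $W_J$.
Fix a partition $S=S_+\sqcup S_-$ into two sets of pairwise commuting generators, let $c_\pm$ be the product of the elements of $S_\pm$, and let $c=c_-c_+$.

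Given a linearly independent set $X\subseteq V$, we write $\br{X}$ for the relatively open cone of combinations of $X$ with strictly positive coefficients, so that $\br{\emptyset}=\{0\}$.
The \newword{$h$-polynomial} of a complete simplicial fan $\F$ in $V$ is
\[h(\F;q)=\sum_{F\in\F}(q-1)^{n-\dim F}.\]
Its value at $q=1$ is the number of maximal cones.
The \newword{common refinement} of two complete fans consists of the intersections of a cone of the first with a cone of the second.
The relative interiors of its cones are the nonempty intersections of a relative interior from each fan.
In particular, its maximal cones correspond bijectively to the pairs of maximal cones with full-dimensional intersection.

\subsection{Twin clusters and the bicluster fan}\label{clus sec}
The \newword{almost positive roots} are the positive roots and the elements of $-\Delta$.
Let $\tau_\pm$ be the permutation of these roots that fixes $-\alpha_s$ for $s\notin S_\pm$ and acts as $c_\pm$ on the others.
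\newword{Compatibility} is the unique symmetric relation between distinct almost positive roots that is invariant under $\tau_+$ and $\tau_-$ and satisfies
\begin{equation}\label{compat}
-\alpha_s\text{ is compatible with }\beta\iff s\notin\supp\beta.
\end{equation}
A \newword{compatible set} is a set of pairwise compatible roots, and a \newword{cluster} is a maximal compatible set.
The following is due to Fomin and Zelevinsky \cite[Theorems~1.8 and~1.10, Proposition~3.3]{FZ}.
For noncrystallographic $W$, see \cite{gcccc}, \cite[Section~7]{sortable} and \cite[Section~5]{RS}.

\begin{theorem}\label{FZ thm}
\begin{enumerate}
\item Compatible sets are linearly independent, and the cones $\br{C}$, for $C$ compatible, are the relative interiors of the cones of a complete fan in $V$.
\item Two almost positive roots of $W_J$ are compatible in $W_J$ if and only if they are compatible in $W$.
\end{enumerate}
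\end{theorem}

The fan in the theorem is the \newword{cluster fan} $\Clus(W)$.
As in the introduction, we set $\Cat(W;q)=h(\Clus(W);q)$.
The \newword{bicluster fan} $\bClus(W)$ is the common refinement of $\Clus(W)$ and $-\Clus(W)$.
Clusters $C$ and $C'$ are \newword{twins} if the cones spanned by $C$ and by $-C'$ have full-dimensional intersection.
Thus ordered pairs of twin clusters index the maximal cones of $\bClus(W)$.

\subsection{Twin nonnesting partitions and the doubled root poset}\label{nn sec}
For crystallographic $W$, the \newword{root poset} orders the positive roots by $\beta\le\gamma$ when $\gamma-\beta$ is a nonnegative combination of simple roots.
Its minimal elements are the simple roots, and
\begin{equation}\label{supp order}
\alpha_s\le\beta\iff s\in\supp\beta.
\end{equation}
The elements with support contained in $J$ form the root poset of $W_J$.
The next theorem is classical; see \cite{Ath} and \cite[Lecture~5]{rsga}.
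(It is usually stated for irreducible $W$, but both sides are multiplicative over irreducible factors.)

\begin{theorem}\label{Nar thm}
The sum of $q^{|A|}$ over all antichains $A$ in the root poset of $W$ is $\Cat(W;q)$.
\end{theorem}

\begin{remark}
In types $I_2(m)$ and $H_3$ we use, as in \cite{BR}, the root posets proposed by Armstrong \cite[Section~5.4.1]{Armstrong}; see also \cite{CS}.
Their minimal elements are labeled by $\Delta$, and we take \eqref{supp order} as the definition of support.
The elements with support contained in $J$ again form the root poset of $W_J$.
Theorem~\ref{Nar thm} remains true, with both sides equal to $1+mq+q^2$ and $1+15q+15q^2+q^3$ respectively.
The root poset of a product is the disjoint union of the root posets of the factors.
We use no other properties of root posets, so these types need no separate treatment.
\end{remark}

The \newword{doubled root poset} is obtained by placing an inverted copy of the root poset below the root poset and identifying the two copies of each simple root.
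Antichains $A_1$ and $A_2$ in the root poset are \newword{twin nonnesting partitions} if $A_1\cap\Delta=A_2\cap\Delta$ and the sets $A_1\setminus\Delta$ and $A_2\setminus\Delta$ have disjoint supports.

\begin{proposition}\label{nn prop}
Antichains in the doubled root poset, and also ordered pairs of twin nonnesting partitions, are in bijection with pairs $(A,B)$ of antichains in the root poset such that $B\cap\Delta=\emptyset$ and $\supp A\cap\supp B=\emptyset$.
The antichain corresponding to $(A,B)$ has size $|A|+|B|$.
\end{proposition}
\begin{proof}
Split a subset of the doubled root poset into its part $A$ in the upper copy, including any simple roots, and the rest $B$.
An element of $A$ is comparable to an element of $B$ exactly when a simple root lies weakly between them.
By \eqref{supp order}, this happens exactly when their supports meet, which gives the first bijection.
Also by \eqref{supp order}, the maps $(A,B)\mapsto(A,B\cup(A\cap\Delta))$ and $(A_1,A_2)\mapsto(A_1,A_2\setminus\Delta)$ are well defined between the pairs $(A,B)$ and the twin pairs, and they are mutually inverse.
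\end{proof}

\subsection{The biCambrian fan and bisortable elements}\label{camb sec}
The chambers of the reflection arrangement are indexed by $W$, which we order by the right weak order.
Write $\des(v)$ for the number of descents of $v\in W$.
Each class of a lattice congruence on $W$ is an interval, and so has a bottom element.
We quote a general fact about such congruences \cite[Theorem~1.1, Propositions~2.2 and~3.5]{con}.

\begin{theorem}\label{cong thm}
Let $\Theta$ be a lattice congruence on $W$.
The unions of chambers over the $\Theta$-classes are the maximal cones of a complete fan $\F_\Theta$.
If $\F_\Theta$ is simplicial, then $h(\F_\Theta;q)=\sum_vq^{\des(v)}$, where $v$ runs over the bottom elements of the classes.
\end{theorem}

Let $\Theta_c$ be the $c$-Cambrian congruence, and let $\pidown^c(w)$ be the bottom element of the $\Theta_c$-class of $w$.
These bottom elements are the $c$-sortable elements \cite{sortcamb}, and $\Camb(W,c)=\F_{\Theta_c}$ is the \newword{Cambrian fan}.
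The next theorem combines \cite[Proposition~1.3]{sortcamb} and \cite[Theorem~9.1]{RS}.
Its second part needs $c$ to be bipartite.

\begin{theorem}\label{RS thm}
\begin{enumerate}
\item $\Camb(W,c^{-1})=-\Camb(W,c)$.
\item Some invertible linear map carries $\Clus(W)$ onto $\Camb(W,c)$.
\end{enumerate}
\end{theorem}

The \newword{biCambrian fan} $\bCamb(W,c)$ is the common refinement of $\Camb(W,c)$ and $\Camb(W,c^{-1})$.
The \newword{biCambrian congruence} is the intersection of the relations $\Theta_c$ and $\Theta_{c^{-1}}$.
The quotient of $W$ by it is the \newword{biCambrian lattice}, and the bottom elements of its classes are the \newword{$c$-bisortable elements}.
The pairs of \newword{twin $(c,c^{-1})$-sortable elements} are the pairs $(\pidown^c(w),\pidown^{c^{-1}}(w))$ for $w\in W$.

\begin{proposition}\label{camb prop}
Let $\Theta$ be the biCambrian congruence.
Then $\bCamb(W,c)$ equals $\F_\Theta$ and is linearly isomorphic to $\bClus(W)$.
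The first five families of Section~\ref{intro sec} are in bijection with one another.
\end{proposition}
\begin{proof}
The $\Theta$-classes are the nonempty intersections $X\cap Y$ of a $\Theta_c$-class $X$ with a $\Theta_{c^{-1}}$-class $Y$.
They are the elements of the biCambrian lattice, and each is specified equally well by its own bottom element or by the pair of bottom elements of $X$ and $Y$.
The cones of $X$ and $Y$ are unions of chambers.
Their intersection is therefore full-dimensional exactly when $X\cap Y\neq\emptyset$, and is then the union of the chambers indexed by $X\cap Y$.
Hence $\bCamb(W,c)=\F_\Theta$, with one maximal cone for each class.
Finally, the linear map of Theorem~\ref{RS thm}(2) commutes with negation, so by Theorem~\ref{RS thm}(1) it carries $\bClus(W)$ onto $\bCamb(W,c)$.
\end{proof}

\subsection{Twin noncrossing partitions}\label{nc sec}
The \newword{$c$-noncrossing partitions} are the elements $w$ with $w\le_Tc$ in the absolute order on $W$.
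Write $\beta_t$ for the positive root of a reflection $t$.
Let $F_c(w)$ be the cone of those $x\in V$ with $x\cdot\beta_t\le0$ for all reflections $t\le_Tw$ and $x\cdot\beta_t\ge0$ for all reflections $t\le_Tcw^{-1}$.
Brady and Watt \cite[Theorems~1.1 and~5.5]{BW} proved the following.

\begin{theorem}\label{BW thm}
For bipartite $c$, the map $F_c$ takes the $c$-noncrossing partitions bijectively to the maximal cones of $\Camb(W,c)$.
\end{theorem}

A pair $(u,v)$ with $u,v\le_Tc$ is a pair of \newword{twin $c$-noncrossing partitions} if $F_c(u)\cap-F_c(v)$ is full-dimensional.
A pair with $u\le_Tc$ and $v\le_Tc^{-1}$ is a pair of \newword{twin $(c,c^{-1})$-noncrossing partitions} if $F_c(u)\cap F_{c^{-1}}(v)$ is full-dimensional.
Since $c^{-1}$ is also bipartite, Theorems~\ref{RS thm}(1) and~\ref{BW thm} show that each kind of pair indexes the maximal cones of $\bCamb(W,c)$.

\section{The cones of the bicluster fan}\label{cones sec}
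Call a compatible set \newword{positive} if it consists of positive roots.
By \eqref{compat}, the compatible sets are precisely the sets
\begin{equation}\label{compat sets}
P\cup-\Delta_K,\qquad\text{with $P$ a positive compatible set and }K\subseteq S\setminus\supp P.
\end{equation}
The following proposition is the heart of the proof.

\begin{proposition}\label{key prop}
The fan $\bClus(W)$ is simplicial.
It has exactly one cone for each ordered pair $(P,Q)$ of positive compatible sets with disjoint supports, namely the cone spanned by the linearly independent set $P\cup-Q$.
\end{proposition}
\begin{proof}
Each $x\in V$ is uniquely $x^+-x^-$, where $x^+$ and $x^-$ are nonnegative combinations of simple roots with disjoint supports.
If $P$ is a positive compatible set, then every vector in $\br{P}$ is a nonnegative combination of simple roots with support exactly $\supp P$.
So for any two sets $P\cup-\Delta_K$ and $Q\cup-\Delta_L$ as in \eqref{compat sets},
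\begin{align*}
x\in\br{P\cup-\Delta_K}&\iff x^+\in\br{P}\ \text{ and }\ \supp x^-=K,\\
-x\in\br{Q\cup-\Delta_L}&\iff x^-\in\br{Q}\ \text{ and }\ \supp x^+=L.
\end{align*}
Thus $\br{P\cup-\Delta_K}\cap-\br{Q\cup-\Delta_L}$ is empty unless $K=\supp Q$ and $L=\supp P$.
This choice of $K$ and $L$ is permitted by \eqref{compat sets} exactly when $P$ and $Q$ have disjoint supports.
In that case the intersection is
\[\{x:x^+\in\br{P},\ x^-\in\br{Q}\}=\br{P\cup-Q}.\]
Here $P\cup-Q$ is linearly independent, because $P$ and $Q$ are linearly independent and have disjoint supports.
By Theorem~\ref{FZ thm}(1), these nonempty intersections are pairwise disjoint, and they are the relative interiors of the cones of $\bClus(W)$.
\end{proof}

\begin{example}
In type $A_2$, the positive clusters are $\{\alpha_1,\alpha_1+\alpha_2\}$ and $\{\alpha_2,\alpha_1+\alpha_2\}$.
Taking one of them as $P$, or as $Q$, gives four maximal cones.
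The other two come from $(P,Q)=(\{\alpha_1\},\{\alpha_2\})$ and $(\{\alpha_2\},\{\alpha_1\})$.
\end{example}

\section{Catalan numbers and biCatalan numbers}\label{count sec}
We now count both sides according to support.
For functions $f$ and $g$ from subsets of $S$ to $\mathbb{Z}[q]$, define
\[(f*g)(J)=\sum_{I\subseteq J}f(I)\,g(J\setminus I).\]
This product is commutative and associative.
For $u\in\mathbb{Z}[q]$, put $e_u(J)=u^{|J|}$.
Then $e_0$ is the identity for $*$, and the binomial theorem says that
\begin{equation}\label{binomial}
e_u*e_v=e_{u+v}.
\end{equation}
In particular, $e_u$ has inverse $e_{-u}$.

\subsection{Counting cones}
Put $N(J)=\Cat(W_J;q)$.

\begin{proposition}\label{cone count}
For every finite $W$, we have $h(\bClus(W);q)=(N*N*e_{-1-q})(S)$.
\end{proposition}
\begin{proof}
Let $p(I)$ be the sum of $(q-1)^{|I|-|P|}$ over the positive compatible sets $P$ with support exactly $I$.
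The exponents are nonnegative because each $P$ is linearly independent.

By Theorem~\ref{FZ thm} and \eqref{compat sets}, the cones of $\Clus(W_J)$ are spanned by the sets $P\cup-\Delta_K$ with $I=\supp P\subseteq J$ and $K\subseteq J\setminus I$.
Such a cone contributes
\[(q-1)^{|I|-|P|}\,(q-1)^{|J\setminus I|-|K|}\]
to $N(J)$.
The second factor sums over $K$ to $q^{|J\setminus I|}$, so $N=p*e_q$.

By Proposition~\ref{key prop}, the cones of $\bClus(W)$ correspond to the pairs $(P,Q)$ whose supports $I$ and $J$ are disjoint.
The cone of $(P,Q)$ has codimension
\[(|I|-|P|)+(|J|-|Q|)+|S\setminus(I\cup J)|,\]
so $h(\bClus(W);q)=(p*p*e_{q-1})(S)$.
Now substitute $p=N*e_{-q}$ and use \eqref{binomial}.
\end{proof}

\subsection{Counting antichains}
Suppose that $W$ has a root poset.
Let $M(J)$ be the sum of $q^{|A|}$ over the antichains $A$ in the root poset of $W_J$.

\begin{proposition}\label{antichain count}
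The generating function by size for antichains in the doubled root poset of $W$ is $(M*M*e_{-1-q})(S)$.
\end{proposition}
\begin{proof}
Let $a(J)$ count by size the antichains in the root poset with support exactly $J$.
Let $b(J)$ count by size the antichains of non-simple roots with support contained in $J$.
Sorting antichains by support gives $M=a*e_1$.
By \eqref{supp order}, an antichain in the root poset of $W_J$ consists of a set $\Delta_K$ with $K\subseteq J$, together with an arbitrary antichain of non-simple roots with support contained in $J\setminus K$.
Hence also $M=b*e_q$.

Sorting the pairs $(A,B)$ of Proposition~\ref{nn prop} by the support of $A$ shows that the desired generating function is $(a*b)(S)$.
Now substitute $a=M*e_{-1}$ and $b=M*e_{-q}$ and use \eqref{binomial}.
\end{proof}

\subsection{Comparing the two counts}

\begin{proof}[Proof of Theorems~\ref{main thm}, \ref{finer thm} and~\ref{formula thm}]
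By Propositions~\ref{camb prop} and~\ref{key prop}, the biCambrian fan is simplicial and has the same $h$-polynomial as $\bClus(W)$.
By Proposition~\ref{cone count}, this polynomial is $(N*N*e_{-1-q})(S)$, which is \eqref{main formula}.
By Proposition~\ref{camb prop} and Theorem~\ref{cong thm}, it is also the descent generating function of the $c$-bisortable elements.
This proves Theorem~\ref{formula thm}.

If $W$ has a root poset, then Theorem~\ref{Nar thm}, applied to each $W_J$, says that $M=N$.
Propositions~\ref{cone count} and~\ref{antichain count} then give the same polynomial, which proves Theorem~\ref{finer thm}.

Section~\ref{defs sec} put each of the first nine families in bijection with the maximal cones of $\bClus(W)$, and put the last two families in bijection with each other.
Setting $q=1$ in Propositions~\ref{cone count} and~\ref{antichain count} therefore completes the proof of Theorem~\ref{main thm}.
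\end{proof}

\begin{remark}\label{positive rem}
Write $\biCat(W)$ for the common cardinality in Theorem~\ref{main thm}, and $\Cat^+(W)$ for the number of positive clusters.
In a maximal cone of $\bClus(W)$, the sets $P$ and $Q$ are positive clusters of $W_J$ and $W_{S\setminus J}$, where $J$ records the orthant containing the cone.
Thus
\[\biCat(W)=\sum_{J\subseteq S}\Cat^+(W_J)\Cat^+(W_{S\setminus J}).\]
For example, $\biCat(D_4)=2(1+3\cdot2+3\cdot5+20)=84$.
In types A, D and E, this is the sum over sign vectors evaluated by Adachi and Aoki \cite{AA}, after reversing the signs on $S_-$.
We do not repeat the type-by-type evaluations found there and in~\cite{BR}.
The double-positive Catalan polynomials of \cite{BR} are the values of $d=N*e_{-1-q}$, and writing \eqref{main formula} as $(d*d*e_{1+q})(S)$ recovers \cite[Theorem~4.2]{BR}.
\end{remark}

\begin{remark}
Every step above, other than the appeal to Theorem~\ref{Nar thm}, is independent of the classification.
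That appeal cannot be avoided without reproving the classical theorem.
Indeed, Propositions~\ref{cone count} and~\ref{antichain count} do not use it, and they show that Theorem~\ref{finer thm} for all $W_J$ forces $M*M=N*N$.
For nonempty $J$, the value $(M*M)(J)$ is $2M(J)$ plus terms involving only proper subsets of $J$, so $M=N$ follows by induction.
A related observation about bijections appears in \cite[Section~4.5]{BR}.
\end{remark}

\end{document}
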